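\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}{Definition}

\DeclareMathOperator{\pn}{pn}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Core}{Core}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cF}{\mathcal{F}}

\title{Well-Dominated Claw-Free Graphs and the Domination Gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The domination gap of a graph is the difference between the largest and the smallest size of a minimal dominating set. Graphs with gap zero are called well-dominated, and their recognition is coNP-complete. We prove that well-dominated claw-free graphs, and hence well-edge-dominated graphs, can be recognized in polynomial time. More generally, one can decide in time $n^{O(k+1)}$ whether a claw-free graph has domination gap at most $k$, and the same holds for the independence gap. For the domination gap, the linear growth of the exponent is optimal under the Exponential Time Hypothesis.
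\end{abstract}

\section{Introduction}

A graph is called \emph{well-dominated} when each of its minimal dominating sets is a minimum one. Finbow, Hartnell and Nowakowski \cite{FHN} introduced these graphs in 1988. In 1996, Caro, Seb\H{o} and Tarsi \cite{CST} asked for the complexity of recognizing them, and Agrawal et al.\ \cite{AFKMS} eventually proved the problem coNP-complete. It is polynomial for bipartite graphs \cite{FHN}, chordal graphs \cite{PTV}, graphs without cycles of lengths 4 and 5 \cite{LT}, and graphs of bounded domination number \cite{GHM}. A graph is \emph{well-edge-dominated} if its line graph is well-dominated. Anderson, Kuenzel and Rall \cite{AKR} determined the connected well-edge-dominated graphs among split graphs, Cartesian products and non-bipartite triangle-free graphs.

Since maximal independent sets are minimal dominating sets, every well-dominated graph is \emph{well-covered}, that is, its maximal independent sets are all maximum. For this weaker property the role of induced stars is understood. Recognition is polynomial for line graphs, by Lesk, Plummer and Pulleyblank \cite{LPP}. Tankus and Tarsi \cite{TT1,TT2} extended this to \emph{claw-free} graphs, the graphs with no induced $K_{1,3}$, whereas the problem is coNP-complete for $K_{1,4}$-free graphs \cite{CST}. Less is known about well-dominated claw-free graphs. Gionet, King and Sha \cite{GKS} determined those that are 4-regular and 4-connected, but as far as we know the complexity of recognition has remained open, even for line graphs. One obstacle is that the sizes of the minimal dominating sets of a claw-free graph, unlike those of its maximal independent sets, need not form an interval. For example, two copies of $K_r$ joined by a perfect matching have minimal dominating sets of sizes $2$ and $r$ only.

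Both properties have quantitative versions. Let $\gamma(G)$ and $\Gamma(G)$ be the smallest and largest size of a minimal dominating set of $G$, and let $i(G)$ and $\alpha(G)$ be the smallest and largest size of a maximal independent set. The \emph{domination gap} is $\Gamma(G)-\gamma(G)$ and the \emph{independence gap} is $\alpha(G)-i(G)$. Dunbar, Markus and Rall \cite{DMR} studied graphs with two sizes of minimal dominating sets. Deniz et al.\ \cite{DEHMS} studied the independence gap of line graphs under the name \emph{matching gap}. Ekim et al.\ \cite{EGHM} showed that constant independence gap can be tested in polynomial time for perfect graphs of bounded clique number. Computing $\gamma$ or $i$ is NP-hard already for line graphs \cite{YG}.

We prove that, for every fixed $k$, claw-free graphs with domination gap at most $k$ can be recognized in polynomial time, and so can those with independence gap at most $k$. The case $k=0$ of the first result settles the recognition of well-dominated claw-free graphs. The second result extends the theorem of Tankus and Tarsi from $k=0$ to all $k$. In Section~\ref{sec:prelim} we introduce \emph{patterns}, which prescribe a dominating set on a few closed neighborhoods, and give two ways of completing a pattern in polynomial time. In Section~\ref{sec:main} we show that $O(k)$ neighborhoods suffice, first to find a large minimal dominating set and then to find a small maximal independent set. Section~\ref{sec:algo} contains the main theorem, the resulting $n^{O(k+1)}$ time algorithm, and a lower bound.

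\section{Preliminaries}\label{sec:prelim}

This section fixes the notation, recalls two results on claw-free graphs, and develops the exchange and completion arguments used later.

Graphs are finite and simple unless they are called multigraphs. For a graph $G$ we write $V=V(G)$ and $n=|V|$. The open and closed neighborhoods of a vertex $v$ are $N(v)$ and $N[v]$. For $X\subseteq V$ we put $N(X)=\bigcup_{v\in X}N(v)$, $N[X]=X\cup N(X)$ and $\alpha(X)=\alpha(G[X])$. The set $X$ \emph{dominates} $Y$ if $Y\subseteq N[X]$, and it is \emph{dominating} if it dominates $V$. Adding and deleting one element are written $X+x$ and $X-x$.

Let $x\in D\subseteq V$. The set of \emph{private neighbors} of $x$ with respect to $D$ is
\[
\pn(x,D)=\{z\in V : N[z]\cap D=\{x\}\}.
\]
Let $\Iso(D)$ be the set of isolated vertices of $G[D]$, and let $\Core(D)=D\setminus\Iso(D)$. A vertex of $\Iso(D)$ is its own private neighbor, while the private neighbors of a vertex of $\Core(D)$ lie outside $D$. A dominating set is minimal if and only if each of its vertices has a private neighbor. To \emph{reduce} a dominating set is to replace it by a minimal dominating subset. Reducing keeps every vertex that has a private neighbor. In particular, it does not shrink $\Iso(D)$, and it does not enlarge $\Core(D)$.

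\begin{lemma}[\cite{AL}]\label{lem:AL}
Every claw-free graph $G$ satisfies $\gamma(G)=i(G)$.
\end{lemma}

\begin{lemma}[\cite{Minty,NT}]\label{lem:Minty}
A maximum weight independent set of a claw-free graph can be found in polynomial time.
\end{lemma}

The next three statements are immediate from the absence of claws.

\begin{observation}\label{obs:claw}
Let $G$ be a claw-free graph.
\begin{enumerate}[i)]
\item If $x$ and $y$ are adjacent, then $N[x]\setminus N[y]$ is a clique.
\item If $y$ and $z$ are distinct non-adjacent neighbors of $x$, then $N[x]\subseteq N[y]\cup N[z]$.
\item For every $X\subseteq V$ we have $\alpha(N[X])\le 2|X|$.
\end{enumerate}
\end{observation}

The following exchange goes back to Allan and Laskar \cite{AL}. It also underlies the flipping method of Golovach et al.\ \cite{GHKV}.

\begin{lemma}\label{lem:flip}
Let $D$ be a dominating set of a claw-free graph and let $x\in\Core(D)$. Then $\pn(x,D)$ is a clique. For every $z\in\pn(x,D)$, the set $D'=D-x+z$ is dominating, $\Iso(D)+z\subseteq\Iso(D')$, and $\Core(D')\subseteq\Core(D)-x$.
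\end{lemma}
\begin{proof}
Let $y\in D$ be a neighbor of $x$. Then $\pn(x,D)\subseteq N[x]\setminus N[y]$ is a clique, so $z$ dominates every vertex that $D-x$ does not. The inclusions hold because $z$ has no neighbor in $D-x$.
\end{proof}

A subset $\Lambda$ of $D$ is \emph{supported in $D$} if every vertex of $\Lambda$ has a neighbor in $D\setminus\Lambda$. Subsets of supported sets are supported.

\begin{lemma}\label{lem:half}
Let $D$ be a dominating set of a claw-free graph $G$.
\begin{enumerate}[i)]
\item Every $Z\subseteq\Core(D)$ has a subset of size at least $|Z|/2$ that is supported in $D$.
\item If $\Lambda$ is supported in $D$ and $\pn(x,D)=\emptyset$ for all $x\in\Lambda$, then $\gamma(G)\le |D|-|\Lambda|/2$.
\end{enumerate}
\end{lemma}
\begin{proof}
\begin{enumerate}[i)]
\item Properly 2-color a spanning tree of each component of $G[\Core(D)]$. Both color classes are supported in $D$, and one of them contains at least half of $Z$.
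\item Let $J$ be a maximal independent set of $G-N[D\setminus\Lambda]$. Then $(D\setminus\Lambda)\cup J$ is dominating. For $z\in J$, the set $N[z]\cap D$ is a non-empty subset of $\Lambda$, and by hypothesis it is not a singleton. On the other hand, each $x\in\Lambda$ has a neighbor $y\in D\setminus\Lambda$, so $N[x]\cap J$ lies in the clique $N[x]\setminus N[y]$ and has at most one vertex. Double counting gives $2|J|\le|\Lambda|$. \qedhere
\end{enumerate}
\end{proof}

Prescribing some vertices of a solution together with witnesses of their necessity is the idea of the subtransversal criterion of Boros, Gurvich and Hammer \cite{BGH}. We use it in the following form.

\begin{definition}
A \emph{pattern} is a pair $(P,S)$ of vertex sets such that $S\subseteq N[P]$ and $|N[p]\cap S|=1$ for every $p\in P$. Its \emph{order} is $|P|$. A set $D$ \emph{extends} the pattern if $D\cap N[P]=S$. A minimal dominating set $D$ that extends the pattern is
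\begin{enumerate}[i)]
\item a \emph{sparse extension} if $\Core(D)\subseteq S$, and
\item a \emph{tight extension} if $\pn(x,D)\subseteq N[P]$ for every $x\in\Core(D)$.
\end{enumerate}
\end{definition}

If $D$ extends $(P,S)$, then with respect to $D$ every vertex of $P$ is a private neighbor of a vertex of $S$, and every vertex of $S$ has a private neighbor in $P$. Hence $|S|\le|P|$, and a dominating set that extends a pattern still does so after it is reduced. Conversely, if $P$ consists of private neighbors with respect to a set $D$, then $(P,D\cap N[P])$ is a pattern and $D$ extends it.

The use of weights in part i) of the next lemma follows Tankus and Tarsi \cite{TT2}. The degrees of the polynomials in the lemma do not depend on the order of the pattern.

\begin{lemma}\label{lem:extend}
Let $(P,S)$ be a pattern in a claw-free graph $G$.
\begin{enumerate}[i)]
\item In polynomial time one can find a largest sparse extension or conclude that there is none.
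\item For every dominating set $D$ extending $(P,S)$ there is a tight extension $D^*$ with $\Iso(D)\subseteq\Iso(D^*)$ and $\Core(D^*)\subseteq\Core(D)$.
\item In polynomial time one can find a tight extension or conclude that there is none.
\end{enumerate}
\end{lemma}
\begin{proof}
\begin{enumerate}[i)]
\item Put $W=V\setminus(N[P]\cup N[S])$ and $X=N[P]\setminus N[S]$. The sparse extensions are exactly the sets $S\cup J$ in which $J$ is a maximal independent set of $G[W]$ that dominates $X$. Since $P\subseteq N[S]$, each $x\in X$ has a neighbor in $P$, so $N(x)\cap W$ is a clique by Observation~\ref{obs:claw}~i). Give each $v\in W$ the weight $1+(n+1)|N(v)\cap X|$. An independent set $J\subseteq W$ then has weight $|J|+(n+1)|N(J)\cap X|$. Find one of maximum weight by Lemma~\ref{lem:Minty}; it is maximal in $G[W]$. If it dominates $X$, it yields a largest sparse extension. Otherwise there is no sparse extension.

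\item Reduce $D$. If the result is not tight, some $x\in\Core(D)$ has a private neighbor $z\notin N[P]$. The clique $\pn(x,D)$ then contains no vertex of $P$, so $x\notin S$ and $D-x+z$ extends the pattern. Replace $D$ by $D-x+z$ and repeat. By Lemma~\ref{lem:flip}, each round shrinks the core and keeps all isolated vertices isolated. Thus the process stops after at most $n$ rounds.

\item Every set that extends the pattern is contained in $S\cup(V\setminus N[P])$. If this set is dominating, apply the procedure in ii) to it. Otherwise there is no tight extension. \qedhere
\end{enumerate}
\end{proof}

\section{Patterns of Bounded Order in Claw-Free Graphs}\label{sec:main}

Throughout this section $G$ is a claw-free graph, $k$ is a positive integer, and we write $\gamma,\Gamma,\alpha$ for $\gamma(G),\Gamma(G),\alpha(G)$. In Section~\ref{sec:large} we show that Lemma~\ref{lem:extend}, applied to a suitable pattern of order $O(k)$, returns a set with at least $\min\{\Gamma,\gamma+k\}$ vertices. In Section~\ref{sec:small} we show that another such pattern yields a maximal independent set with at most $\max\{\gamma,\alpha-k\}$ vertices. Only the second part needs a structure theorem for claw-free graphs.

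\subsection{Large Minimal Dominating Sets}\label{sec:large}

Put
\[
t=17k,\qquad L=204t=3468k,\qquad \tau=\min\{\Gamma,\gamma+k\},
\]
and call a minimal dominating set \emph{large} if it has at least $\tau$ vertices. Large sets exist because $\tau\le\Gamma$.

We first show that a tight extension with a big core is large, and that some large set is a tight extension of a pattern of order at most $16k$. The same pattern may also have a tight extension that is not large. In that case we move isolated vertices between the two extensions, using Lemmas~\ref{lem:few} and~\ref{lem:transfer}.

\begin{lemma}\label{lem:bigcore}
If $D$ is a tight extension of a pattern $(P,S)$ of order at most $16k$, then
\[
|D|\ge\gamma+|\Core(D)|/4-16k.
\]
In particular, $D$ is large if $|\Core(D)|\ge 4t$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:half}~i), some $\Lambda\subseteq\Core(D)$ with $|\Lambda|\ge|\Core(D)|/2$ is supported in $D$, and hence in $D\cup P$. We have $P\cap\Lambda=\emptyset$, since $|N[p]\cap D|=1$ for all $p\in P$. As $P$ dominates $\pn(x,D)$ for every $x\in\Lambda$, no vertex of $\Lambda$ has a private neighbor with respect to $D\cup P$. Lemma~\ref{lem:half}~ii) gives $\gamma\le|D|+|P|-|\Core(D)|/4$.
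\end{proof}

\begin{lemma}\label{lem:local}
Let $D$ be a large minimal dominating set for which $|\Iso(D)|$ is maximum. Then $D$ is a tight extension of a pattern of order at most $16k$.
\end{lemma}
\begin{proof}
Let $P=\{p_1,\dots,p_m\}$ be a maximal independent subset of $\bigcup_{x\in\Core(D)}\pn(x,D)$. Then $D$ is a tight extension of $(P,D\cap N[P])$, and it remains to prove that $m\le16k$. Let $v_i\in\Core(D)$ be the vertex with $p_i\in\pn(v_i,D)$. The vertices $v_i$ are distinct because each $\pn(v_i,D)$ is a clique. Put $r=|D|-\tau+1\ge1$, so that
\begin{equation}\label{eq:excess}
|D|-\gamma\le r-1+k\le kr.
\end{equation}

By Lemma~\ref{lem:flip}, reducing $D-v_i+p_i$ gives a minimal dominating set with more isolated vertices than $D$. This set is not large, so at least $r$ vertices of $D-v_i$ were deleted. Let $B_i$ consist of $r$ of them and put $A_i=B_i+v_i$. Then $(D\setminus A_i)+p_i$ is dominating, and therefore
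\begin{equation}\label{eq:pn}
\emptyset\ne\pn(u,D)\subseteq N(p_i)\qquad\text{for every }u\in B_i.
\end{equation}

The sets $A_i$ are pairwise disjoint. Indeed, let $i\ne j$. If $v_j\in B_i$, then $p_j$ is adjacent to $p_i$ by \eqref{eq:pn}, a contradiction. If $u\in B_i\cap B_j$, then a private neighbor of $u$ is the center of a claw with leaves $u,p_i,p_j$.

Next, every $u\in A_i$ has a neighbor $\mu(u)\in D\setminus A_i$. For $u\in B_i$ this holds because $(D\setminus A_i)+p_i$ dominates $u$ and $p_i$ does not. The vertex $v_i$ has a neighbor $y\in D$, and we are done unless $y\in B_i$. In that case $v_i$ is adjacent to $\mu(y)$, since otherwise $v_i$, $\mu(y)$ and a private neighbor of $y$ are the leaves of a claw centered at $y$.

For $K\subseteq\{1,\dots,m\}$ define
\[
A_K=\bigcup_{i\in K}A_i,\qquad
K'=\{i\in K:\mu(v_i)\notin A_K\},\qquad
\Lambda=\bigcup_{i\in K'}\{u\in B_i:\mu(u)\notin A_K\}.
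\]
A vertex $u\in B_i$ lies in $\Lambda$ whenever $K$ contains $i$ and avoids at most two other specified indices. For a uniformly random $K$ this has probability at least $1/8$. Hence we can fix $K$ with $|\Lambda|\ge mr/8$.

Obtain $D^*$ from $D$ by replacing $v_j$ with $p_j$ for every $j\in K'$. For such $j$, both $p_j$ and $\mu(v_j)$ lie in $D^*\setminus\Lambda$, and
\begin{equation}\label{eq:vj}
N[v_j]\subseteq N[p_j]\cup N[\mu(v_j)]
\end{equation}
by Observation~\ref{obs:claw}~ii). Thus $D^*$ is dominating. The set $\Lambda$ is supported in $D^*$, because $\mu(u)\in D\setminus A_K\subseteq D^*\setminus\Lambda$ for $u\in\Lambda$. Suppose that $z\in\pn(u,D^*)$ for some $u\in\Lambda\cap B_i$. By \eqref{eq:vj}, $z\notin N[v_j]$ for all $j\in K'$, so $z\in\pn(u,D)$. By \eqref{eq:pn}, $z$ is then adjacent to $p_i\in D^*$, a contradiction. So Lemma~\ref{lem:half}~ii) applies to $D^*$ and $\Lambda$, and gives $|D|-\gamma\ge mr/16$. Together with \eqref{eq:excess}, this yields $m\le16k$.
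\end{proof}

Call a pattern \emph{forcing} if some dominating set extends it and every such set has at least $\gamma+k$ vertices.

\begin{lemma}\label{lem:few}
Assume that no pattern of order at most $L$ is forcing. Let $D$ be a minimal dominating set, and let $P,Y\subseteq V$ satisfy $|P|\le16k$, $|Y|\le24t$ and $Y\cap N[P]=\emptyset$. Then fewer than $2(t+|Y|)$ vertices of $\Core(D)$ have a private neighbor in $N(P)\cap N(Y)$.
\end{lemma}
\begin{proof}
Suppose not. By Lemma~\ref{lem:half}~i), there is a set $\Lambda$ of exactly $t+|Y|$ such vertices that is supported in $D$. For each $x\in\Lambda$, choose a neighbor $\mu(x)\in D\setminus\Lambda$ and a private neighbor $x'\in N(P)\cap N(Y)$. Two applications of Observation~\ref{obs:claw}~ii) give
\[
N[x]\subseteq N[\mu(x)]\cup N[x']\subseteq N[\mu(x)]\cup N[P]\cup N[Y].
\]
Put $S^*=\Lambda\cup\mu(\Lambda)$, and let $P^*$ consist of one private neighbor of each vertex of $S^*$. Then $D$ extends the pattern $(P^*,S^*)$, whose order is at most $50t\le L$. If $D'$ is any dominating set that extends it, then $(D'\setminus\Lambda)\cup P\cup Y$ is dominating. Hence
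\[
|D'|\ge\gamma+|\Lambda|-|P|-|Y|\ge\gamma+k.
\]
So $(P^*,S^*)$ is forcing, a contradiction.
\end{proof}

\begin{lemma}\label{lem:transfer}
Let $D_1$ and $D_2$ be minimal dominating sets extending a pattern $(P,S)$. Let $a\in\Iso(D_2)\setminus\Iso(D_1)$ and $Y=N(a)\cap D_1$. Then $Y\cap N[P]=\emptyset$, and there is a minimal dominating set $D_3$ extending $(P,S)$ such that
\begin{enumerate}[i)]
\item $(\Iso(D_1)\cap\Iso(D_2))+a\subseteq\Iso(D_3)$,
\item $D_3\setminus D_1\subseteq N(Y)$, and
\item every $b\in\Core(D_3)\setminus D_1$ belongs to $D_2$, and $\pn(b,D_3)$ meets $N(P)\cap N(Y)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $W=V\setminus N[P]$. Since $a\notin\Iso(D_1)$, the set $Y$ is non-empty, so $a\in N(Y)$. Since $a\in\Iso(D_2)$, the set $Y$ is disjoint from $D_2$. Hence $Y\subseteq D_1\setminus S\subseteq W$.

The set $D_0=(D_1\setminus Y)+a$ extends the pattern and dominates $Y$. Every vertex that it does not dominate lies in $N(Y)$. Put $X=N[P]\setminus N[D_0]$. As $S$ dominates $P$, we have $X\subseteq N(P)\cap N(Y)$. Let $B$ be a minimal subset of $D_2$ that dominates $X$. Then $B$ is disjoint from $D_0$, so $B\subseteq D_2\setminus S\subseteq W$. Let $J$ be a maximal independent set of $G-N[D_0\cup B]$, so that $J\subseteq W\cap N(Y)$. The set $\widehat D=D_0\cup B\cup J$ is dominating and extends the pattern. Reduce it to obtain $D_3$.

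A vertex of $(\Iso(D_1)\cap\Iso(D_2))+a$ belongs to $D_0$, so it has no neighbor in $J$. It has no neighbor in $D_1\setminus Y$ or in $B+a\subseteq D_2$ either. Thus it is isolated in $\widehat D$, which proves i).

Let $b\in B$. By the minimality of $B$, there is $x\in X$ with $N[x]\cap B=\{b\}$. Since $x$ has a neighbor in $P$, the set $N(x)\cap W$ is a clique. This clique contains $b$ and a vertex of $Y$, and $b\notin Y$. Hence $b\in N(Y)$, which completes the proof of ii). The clique contains no vertex of $J$, because $J$ is disjoint from $N[B]$. Hence $x\in\pn(b,\widehat D)$, and so $x\in\pn(b,D_3)$. Finally, $\Core(D_3)\setminus D_1\subseteq B$, because the vertices of $J+a$ are isolated in $\widehat D$. This proves iii).
\end{proof}

We now combine the four lemmas.

\begin{proposition}\label{prop:large}
There is a pattern of order at most $L$ for which one of the following holds:
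\begin{enumerate}[i)]
\item it has a large sparse extension;
\item it has a tight extension, and all of its tight extensions are large.
\end{enumerate}
\end{proposition}
\begin{proof}
Suppose that there is no such pattern. A forcing pattern satisfies ii) by Lemma~\ref{lem:extend}~ii), so the assumption of Lemma~\ref{lem:few} holds. Moreover, choosing one private neighbor for each core vertex shows that every minimal dominating set $D$ is a sparse extension of a pattern of order $|\Core(D)|$. Hence
\begin{equation}\label{eq:core}
|\Core(D)|>L\quad\text{for every large minimal dominating set }D.
\end{equation}

Fix a large $D$ with $|\Iso(D)|$ maximum. By Lemma~\ref{lem:local}, $D$ is a tight extension of a pattern $(P,S)$ of order at most $16k$. By our assumption, this pattern also has tight extensions that are not large. Among these choose $D'$ with $|\Iso(D)\cap\Iso(D')|$ maximum. By Lemma~\ref{lem:bigcore}, $|\Core(D')|<4t$.

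\medskip\noindent\textbf{Step 1: $\Iso(D)\subseteq\Iso(D')$.}
Suppose that $a\in\Iso(D)\setminus\Iso(D')$, and apply Lemma~\ref{lem:transfer} with $D_1=D'$ and $D_2=D$. The set $Y=N(a)\cap D'$ has at most $|\Core(D')|+2\le5t$ vertices. Put $B=\Core(D_3)\setminus D'$. By Lemma~\ref{lem:transfer}~iii), and Lemma~\ref{lem:few} applied to $D_3$, we have $|B|<12t$. Every vertex of $\Core(D_3)$ lies in $\Core(D')$, in $B$, or in $\Iso(D')\cap N(B)$. By Observation~\ref{obs:claw}~iii),
\[
|\Core(D_3)|\le|\Core(D')|+3|B|<40t\le L.
\]
Lemma~\ref{lem:extend}~ii) turns $D_3$ into a tight extension without enlarging its core or losing an isolated vertex. By \eqref{eq:core}, this extension is not large. By Lemma~\ref{lem:transfer}~i), it shares more isolated vertices with $D$ than $D'$ does. This contradicts the choice of $D'$.

\medskip\noindent\textbf{Step 2: some $a\in\Iso(D')\setminus\Iso(D)$ has at most $5t$ neighbors in $D$.}
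Put $c=|\Core(D)|$, so that $c>204t$ by \eqref{eq:core}. For each $x\in\Core(D)\setminus S$ fix $x'\in\pn(x,D)$. Since $D$ is tight and $x\notin S$, we have $x'\in N[P]\setminus P\subseteq N(P)$. Also $x'\notin S$, so $x'$ belongs to no set that extends the pattern. Thus $x'$ has a neighbor in $D'$. This neighbor is not in $S\cup\Iso(D)$, because $N[x']\cap D=\{x\}$. Hence it lies in one of the sets
\[
Y_1=\Core(D')\setminus S,\qquad Z=\Iso(D')\setminus(S\cup\Iso(D)),
\]
both of which are disjoint from $N[P]$. Applying Lemma~\ref{lem:few} to $D$, once with $Y_1$ and once with each one-element subset of $Z$, we get
\[
c\le|S|+10t+(2t+1)|Z|\le 11t+(2t+1)|Z|.
\]
Therefore
\[
|Z|\ge\frac{c-11t}{2t+1}\ge\frac{2c}{5t}.
\]
The last inequality is equivalent to $c(t-2)\ge55t^2$, which holds as $c>204t$ and $t\ge17$. By Step~1, no vertex of $\Iso(D)$ has a neighbor in $Z$. Every vertex of $\Core(D)$ has at most two, since $Z$ is independent. So some $a\in Z$ has at most $2c/|Z|\le5t$ neighbors in $D$.

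\medskip\noindent\textbf{Step 3: a large set with more isolated vertices than $D$.}
Apply Lemma~\ref{lem:transfer} to this vertex $a$, now with $D_1=D$ and $D_2=D'$, so that $|Y|\le5t$. By Step~1, the resulting set $D_3$ satisfies $\Iso(D)+a\subseteq\Iso(D_3)$. The set $Y_2=D_3\setminus D$ is disjoint from $N[P]$. By parts ii) and iii) of the lemma, it is contained both in $N(Y)$ and in $\Iso(D_3)\cup\Iso(D')\cup\Core(D')$. Hence, by Observation~\ref{obs:claw}~iii),
\[
|Y_2|\le2|Y|+2|Y|+4t\le24t.
\]
Every $x\in D\setminus D_3$ belongs to $\Core(D)\setminus S$. Its private neighbor $x'\in N(P)$ has a neighbor in $D_3$, and this neighbor must lie in $Y_2$. Lemma~\ref{lem:few}, applied to $D$ and $Y_2$, gives $|D\setminus D_3|<50t$. By Lemma~\ref{lem:bigcore},
\[
|D_3|>|D|-50t\ge\gamma+c/4-16k-50t>\gamma+t-16k=\gamma+k.
\]
Thus $D_3$ is large and has more isolated vertices than $D$, a contradiction.
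\end{proof}

\subsection{Small Maximal Independent Sets}\label{sec:small}

Let $I$ be an independent set of a graph. A vertex set $X$ \emph{locks} $I$ if every independent set $J$ with $J\cap X=I\cap X$ satisfies $|J|\le|I|$. We show that in a claw-free graph, an independent set with $\alpha-d$ vertices is locked by a set of independence number $O(d)$. We treat matchings and path-like graphs separately, and then join the two cases by a decomposition theorem.

The matching number of a multigraph $R$ is denoted by $\nu(R)$. Two matchings \emph{agree} at a vertex if both cover it by the same edge or neither covers it.

\begin{lemma}\label{lem:matching}
Let $M$ be a matching of a multigraph $R$ and let $d=\nu(R)-|M|$. There is a set $U$ of at most $3d$ vertices such that every matching that agrees with $M$ at all vertices of $U$ has at most $|M|$ edges.
\end{lemma}
\begin{proof}
By the Tutte--Berge formula \cite{LP}, there is a vertex set $A$ with $\nu(R)=|A|+\sum_K\lfloor|K|/2\rfloor$, where $K$ ranges over the components of $R-A$. For a matching $M'$, let $a(M')$ be the number of uncovered vertices of $A$, let $b(M')$ be the number of its edges inside $A$, and let $o_K(M')$ be the number of vertices of $K$ that are not matched within $K$. Exactly $|A|-a(M')-b(M')$ edges of $M'$ meet $A$, and exactly $(|K|-o_K(M'))/2$ lie in $K$. Hence
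\[
\nu(R)-|M'|=a(M')+b(M')+\sum_K\lfloor o_K(M')/2\rfloor .
\]
Let $U$ consist of the vertices counted by $a(M)$, one end of each edge counted by $b(M)$, and the vertices counted by $o_K(M)$ for each $K$ with $o_K(M)\ge2$. Since $o\le3\lfloor o/2\rfloor$ for $o\ge2$, we have $|U|\le3d$. If $M'$ agrees with $M$ on $U$, then every term on the right-hand side is at least as large for $M'$ as for $M$.
\end{proof}

A graph is \emph{thin} if its vertices can be partitioned into possibly empty \emph{layers} $Z_1,Z_2,\dots$ with $\alpha(Z_j)\le3$, such that every edge lies within a layer or joins consecutive layers. Induced subgraphs of thin graphs are thin.

\begin{lemma}\label{lem:thin}
Let $I$ be an independent set of a thin graph $H$ and let $d=\alpha(H)-|I|$. Then $I$ is locked by a set $X$ with $\alpha(X)\le6d$.
\end{lemma}
\begin{proof}
Call a vertex set $A$ an \emph{improvement} if the symmetric difference $I\triangle A$ is independent and larger than $I$. Put $j_0=-1$. Given $j_{h-1}$, let $j_h$ be the least $j$ such that $Z_{j_{h-1}+2}\cup\dots\cup Z_j$ contains an improvement, and let $A_h$ be such an improvement. Stop when there is no such $j$. The resulting sets $A_1,\dots,A_q$ are disjoint, and no edge joins two of them. So $I\triangle(A_1\cup\dots\cup A_q)$ is an independent set with at least $|I|+q$ vertices, and $q\le d$.

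Put $X=\bigcup_{h=1}^q(Z_{j_h}\cup Z_{j_h+1})$, so that $\alpha(X)\le6d$. Suppose that $J$ is independent, $J\cap X=I\cap X$ and $|J|>|I|$. Some component of $H[I\triangle J]$ has more vertices in $J$ than in $I$, and its vertex set is an improvement. This component is connected and avoids $X$. Hence it lies in $Z_{j_{h-1}+2}\cup\dots\cup Z_{j_h-1}$ for some $h\le q$, or in the layers with index at least $j_q+2$. Either case contradicts the construction.
\end{proof}

A \emph{strip} is a graph $H$ with one or two designated non-empty cliques, not necessarily distinct, called its \emph{extremities}. It is \emph{distance simplicial} if, for every extremity $A$ and every integer $j$, the vertices at distance $j$ from $A$ form a clique. A \emph{composition} of vertex-disjoint strips is obtained from their disjoint union by partitioning the extremities into classes and turning the union of each class into a clique. The \emph{net} is a triangle with one pendant vertex attached to each of its vertices. The decomposition theorem of Faenza, Oriolo and Stauffer contains the following statement.

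\begin{lemma}[\cite{FOS}]\label{lem:FOS}
Every connected claw-free graph has independence number at most $3$, or has no induced net, or is a composition of strips each of which is distance simplicial or has independence number at most $3$.
\end{lemma}

\begin{lemma}[{\cite{BD}; see also \cite[Lemma 5.2]{Fio}}]\label{lem:net}
In a claw-free graph with no induced net, the vertices at any given finite distance from a vertex induce a subgraph of independence number at most $2$.
\end{lemma}

\begin{corollary}\label{cor:pieces}
Every claw-free graph has a partition of its vertex set into \emph{pieces} $V_1,\dots,V_m$ and a family $\cQ$ of cliques, called \emph{hubs}, such that
\begin{enumerate}[i)]
\item every piece induces a thin graph,
\item every piece meets at most two hubs, and
\item every edge between different pieces has both ends in a common hub.
\end{enumerate}
\end{corollary}
\begin{proof}
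We may assume that the graph is connected. In the first two cases of Lemma~\ref{lem:FOS} it is thin, trivially or by Lemma~\ref{lem:net}, and we take one piece and no hubs. In the third case, the pieces are the vertex sets of the strips and the hubs are the unions of the classes. Then ii) and iii) hold. A piece with independence number at most 3 is thin. In a distance simplicial strip, group the vertices by their distance from the union of the extremities, which is finite by connectivity. Each layer is covered by two cliques. Any edge that the composition adds within the strip lies in the first layer. Hence this piece is thin as well.
\end{proof}

In the next proof we replace each piece by a matching gadget, as is done for computing maximum weight independent sets in \cite{FOS}.

\begin{lemma}\label{lem:lock}
Let $I$ be an independent set of $G$ and let $d=\alpha-|I|$. Then $I$ is locked by a set $X$ with $\alpha(X)\le8d$.
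\end{lemma}
\begin{proof}
Take pieces and hubs as in Corollary~\ref{cor:pieces}, and let $\cQ_e$ be the set of hubs that meet $V_e$. For $T\subseteq\cQ_e$, obtain $G_e(T)$ from $G[V_e]$ by deleting all vertices of the hubs in $\cQ_e\setminus T$. Put
\[
g_e(T)=\alpha(G_e(T))-\alpha(G_e(\emptyset)),\qquad \alpha_0=\sum_e\alpha(G_e(\emptyset)).
\]
Since hubs are cliques, adding one hub to $T$ increases $g_e(T)$ by $0$ or $1$. Hence one of the following three cases occurs. In each we define a graph $R_e$ whose vertices are the members of $\cQ_e$ and possibly some new vertices.
\begin{itemize}
\item If $g_e(T)=\sum_{Q\in T}g_e(\{Q\})$ for all $T$, attach a new pendant vertex to each $Q$ with $g_e(\{Q\})=1$.
\item If $\cQ_e=\{Q,Q'\}$, $g_e(\{Q\})=g_e(\{Q'\})=0$ and $g_e(\cQ_e)=1$, join $Q$ to $Q'$.
\item If $\cQ_e=\{Q,Q'\}$ and $g_e(\{Q\})=g_e(\{Q'\})=g_e(\cQ_e)=1$, join one new vertex to $Q$ and $Q'$.
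\end{itemize}
In all cases, $R_e-(\cQ_e\setminus T)$ has matching number $g_e(T)$. Fix a maximum matching $M_e(T)$ of this graph. Let $R$ be the multigraph on $\cQ$ and all new vertices whose edge set is the disjoint union of the edge sets of the graphs $R_e$.

We claim that $\alpha\ge\alpha_0+\nu(R)$. Take a maximum matching of $R$, and let $T_e$ be the set of hubs that it covers by edges of $R_e$. The sets $T_e$ are pairwise disjoint and $\sum_e g_e(T_e)\ge\nu(R)$. By Corollary~\ref{cor:pieces}~iii), no edge joins two of the graphs $G_e(T_e)$. Hence $\alpha\ge\sum_e\alpha(G_e(T_e))\ge\alpha_0+\nu(R)$.

For an independent set $J$ of $G$, let $T_e(J)$ be the set of hubs that meet $J\cap V_e$. These sets are pairwise disjoint, since $J$ has at most one vertex in each hub. So $M(J)=\bigcup_eM_e(T_e(J))$ is a matching of $R$. The set $J\cap V_e$ lies in $G_e(T_e(J))$, and we put $s_e(J)=\alpha(G_e(T_e(J)))-|J\cap V_e|\ge0$. Then
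\begin{equation}\label{eq:slack}
|J|=\alpha_0+|M(J)|-\sum_es_e(J).
\end{equation}
Put $d_0=\nu(R)-|M(I)|$. The claim and \eqref{eq:slack} give $d_0+\sum_es_e(I)\le d$.

Let $U$ be given by Lemma~\ref{lem:matching} for $M(I)$. We mark at most two hubs for each $u\in U$. If $u$ is a new vertex of $R_e$ or a hub in $T_e(I)$, mark all hubs of $\cQ_e$. Otherwise $u$ is a hub disjoint from $I$, and we mark $u$. Furthermore, for each $e$ with $s_e(I)>0$, mark all hubs of $\cQ_e$ and use Lemma~\ref{lem:thin} to choose a set $X_e$ that locks $I\cap V_e$ in $G_e(T_e(I))$. Let $X$ be the union of the marked hubs and the sets $X_e$. Then
\[
\alpha(X)\le6d_0+\sum_{e:\,s_e(I)>0}\bigl(2+6s_e(I)\bigr)\le8d.
\]

Let $J$ be an independent set with $J\cap X=I\cap X$. If all hubs of $\cQ_e$ are marked, then $T_e(J)=T_e(I)$. A marked hub that is disjoint from $I$ is also disjoint from $J$. It follows that $M(J)$ agrees with $M(I)$ on $U$, so $|M(J)|\le|M(I)|$. If $s_e(I)>0$, then $T_e(J)=T_e(I)$ and the choice of $X_e$ gives $s_e(J)\ge s_e(I)$. This inequality is trivial if $s_e(I)=0$. By \eqref{eq:slack}, $|J|\le|I|$.
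\end{proof}

The following proof starts by augmenting a maximal solution one unit at a time while keeping it maximal. For matchings, this argument appears, for instance, in \cite{Akbari}.

\begin{proposition}\label{prop:small}
There is a pattern of order at most $16k$ that has a sparse extension, and all of whose sparse extensions are maximal independent sets with at most $\max\{\gamma,\alpha-k\}$ vertices.
\end{proposition}
\begin{proof}
Let $I$ be a maximal independent set and $J$ a larger independent set. The graph $G[I\triangle J]$ is bipartite and has maximum degree at most 2, so one of its components is a path with both ends in $J$. Exchanging along this path turns $I$ into an independent set with one more vertex. Every removed vertex has two non-adjacent neighbors in the new set, so the new set is dominating by Observation~\ref{obs:claw}~ii). By Lemma~\ref{lem:AL}, every integer from $\gamma$ to $\alpha$ is therefore the size of a maximal independent set.

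Now let $I$ be a maximal independent set of size $\max\{\gamma,\alpha-k\}$. By Lemma~\ref{lem:lock}, it is locked by a set $X$ with $\alpha(X)\le8k$. Let $F$ be a maximal independent subset of $X$, so that $X\subseteq N[F]$. For each $f\in F$, the set $N[f]\cap I$ has one or two vertices. In the first case put $f$ into $P$. In the second case put those two vertices into $P$; they dominate $N[f]$ by Observation~\ref{obs:claw}~ii). Then $|P|\le16k$, $X\subseteq N[P]$, and $|N[p]\cap I|=1$ for all $p\in P$. Hence $I$ is a sparse extension of the pattern $(P,I\cap N[P])$. Every sparse extension of this pattern is independent, because $I\cap N[P]$ is. It coincides with $I$ on $X$, so it has at most $|I|$ vertices.
\end{proof}

\section{Main Theorem and Recognition Algorithm}\label{sec:algo}

Propositions~\ref{prop:large} and~\ref{prop:small} together give our main theorem, from which the recognition algorithm follows.

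\begin{theorem}\label{thm:main}
Given a claw-free graph $G$ on $n$ vertices and a positive integer $k$, one can compute in time $n^{O(k)}$ a maximal independent set $I$ and a minimal dominating set $D$ such that
\begin{enumerate}[i)]
\item $|I|\le\max\{\gamma(G),\alpha(G)-k\}$,
\item $|D|\ge\min\{\Gamma(G),\gamma(G)+k\}$, and
\item $|D|\ge\alpha(G)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Put $L=3468k$. There are at most $(n+1)^{2L}$ patterns of order at most $L$. For each of them, use Lemma~\ref{lem:extend} to compute a largest sparse extension and one tight extension, whenever these exist. Among the computed sets, let $I$ be a smallest independent one and let $D$ be a largest one. Then i) follows from Proposition~\ref{prop:small}, and ii) follows from Proposition~\ref{prop:large}. Finally, iii) holds because a largest sparse extension of $(\emptyset,\emptyset)$ is a maximum independent set.
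\end{proof}

\begin{algorithm}[H]
\caption{Testing whether the domination gap of a claw-free graph is at most $k$}\label{alg:gap}
\begin{algorithmic}[1]
\Require A claw-free graph $G$ and an integer $k\ge0$.
\State $\cF\gets\emptyset$
\ForAll{patterns $(P,S)$ of order at most $3468(k+1)$}
\State Add to $\cF$ a largest sparse extension of $(P,S)$, if there is one.
\State Add to $\cF$ a tight extension of $(P,S)$, if there is one.
\EndFor
\State Let $I$ be a smallest independent set in $\cF$ and let $D$ be a largest set in $\cF$.
\State \Return whether $|D|-|I|\le k$.
\end{algorithmic}
\end{algorithm}

\begin{corollary}\label{cor:gap}
Given a claw-free graph $G$ and an integer $k\ge0$, each of the following can be done in time $n^{O(k+1)}$:
\begin{enumerate}[i)]
\item decide whether $\alpha(G)-i(G)\le k$ and, if so, find a minimum dominating set;
\item decide whether $\Gamma(G)-\gamma(G)\le k$ and, if so, find minimal dominating sets of sizes $\gamma(G)$ and $\Gamma(G)$.
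\end{enumerate}
In particular, well-dominated claw-free graphs and well-edge-dominated graphs can be recognized in polynomial time.
\end{corollary}
\begin{proof}
Algorithm~\ref{alg:gap} computes the sets $I$ and $D$ of Theorem~\ref{thm:main}, with $k+1$ in place of $k$.
\begin{enumerate}[i)]
\item Compute $\alpha(G)$ by Lemma~\ref{lem:Minty}. If $\alpha(G)-|I|>k$, the answer is negative. Otherwise Theorem~\ref{thm:main}~i) forces $|I|=\gamma(G)=i(G)$, and the answer is positive.
\item If $|D|-|I|>k$, the answer is negative. Otherwise $\alpha(G)-|I|\le k$ by Theorem~\ref{thm:main}~iii), so $|I|=\gamma(G)$ as before. Then $|D|\le\gamma(G)+k$, and Theorem~\ref{thm:main}~ii) forces $|D|=\Gamma(G)$. Hence the answer is positive.
\end{enumerate}
The last statement is the case $k=0$ of ii), since line graphs are claw-free and claws can be detected in polynomial time.
\end{proof}

The exponent must grow linearly with $k$. To show this we use a standard co-bipartite encoding of domination; see, for example, \cite{KLMN}.

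\begin{proposition}\label{prop:ETH}
Unless the Exponential Time Hypothesis fails, no algorithm decides in time $n^{o(k)}$ whether a claw-free graph has domination gap at most $k$.
\end{proposition}
\begin{proof}
Dublois, Lampis and Paschos \cite{DLP} proved that, under this hypothesis, one cannot decide in time $n^{o(k)}$ whether a graph $H$ satisfies $\Gamma(H)\ge k$. Adding an isolated vertex raises $\Gamma(H)$ by one, so we may assume that $\gamma(H)\ge2$. Let $G$ consist of two cliques $\{a_v:v\in V(H)\}$ and $\{b_v:v\in V(H)\}$, with $a_u$ adjacent to $b_v$ exactly when $u\in N_H[v]$. Then $G$ is claw-free. Any pair with one vertex in each clique is dominating. A subset of one clique is dominating if and only if the corresponding set dominates $H$. Hence $\gamma(G)=2$ and $\Gamma(G)=\Gamma(H)$, so the domination gap of $G$ is $\Gamma(H)-2$.
\end{proof}

We have not optimized the constant in the exponent, and Algorithm~\ref{alg:gap} is far from practical even for $k=0$. Unless $\mathrm{P}=\mathrm{NP}$, Corollary~\ref{cor:gap}~i) does not extend to $K_{1,4}$-free graphs \cite{CST}. We do not know whether Corollary~\ref{cor:gap}~ii) does.

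\end{document}
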